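\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Non-integrability of the compressed Toda chain]{Non-integrability of the compressed Toda chain \\ with arbitrarily many particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toda's original chain with free ends is the open Toda lattice compressed by a constant force. We prove that it is chaotic for every number $n\geq 3$ of particles. Each sufficiently high energy level contains a hyperbolic horseshoe on which all smooth first integrals are flat, so energy and total momentum are the only independent real analytic integrals. This is the case left open by Deift, Li, Spohn, Tomei and Trogdon. For three particles we also exclude $C^1$ integrals that are independent almost everywhere. The main tool is a particle splitting construction of horseshoes that lie in no hypersurface.
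\end{abstract}
\maketitle

\section{Introduction}

The springs of the lattice introduced by Toda \cite{T} have potential energy $e^{-r}+r$, where $r$ is the elongation. A chain of $n$ particles with such springs and free ends is the case $c=-1$ of the Hamiltonian
\begin{equation}\label{eq:H}
H=\frac12\sum_{i=1}^n p_i^2+\sum_{i=1}^{n-1}e^{q_i-q_{i+1}}+c\,(q_1-q_n).
\end{equation}
The last term is a constant force on the two ends, which stretches the chain if $c>0$ and compresses it if $c<0$. Following Flaschka \cite{Fl}, let $X$ be the Jacobi matrix with diagonal entries $-p_i/2$ and off-diagonal entries $\frac12e^{(q_i-q_{i+1})/2}$. The equations of motion become
\begin{equation}\label{eq:Lax}
X'=[X,\pi_\so X]+\frac c2\,\mathrm{diag}(1,0,\dots,0,-1),
\end{equation}
where $\pi_\so$ projects onto skew-symmetric matrices along upper triangular ones.

Most of the literature takes $c=0$. The flow is then integrable on Jacobi matrices \cite{Mo} and on much larger phase spaces \cite{DLNT}. Mart\'inez Torres and Tomei showed that it is a diagonal linear flow in the charts of a suitable atlas, first for simple spectrum \cite{MT1} and recently on every isospectral manifold of symmetric matrices \cite{MT2}. One would like to know how much of this structure survives when the linear term of the potential is restored. Deift, Li, Spohn, Tomei and Trogdon \cite{DLSTT} proved that \eqref{eq:H} is completely integrable for $c>0$, with a Lax pair and action-angle variables. They left open the case $c<0$, the only one in which the chain holds together. Numerical experiments in this case show a positive Lyapunov exponent \cite{PF}.

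We prove that for $c<0$ none of the higher integrals survives. The total momentum $P=\sum p_i$ is conserved, and we remove the center of mass by restricting to the \emph{reduced phase space} $\sum q_i=\sum p_i=0$. There $H$ is proper and strictly convex. Hence each level set $M_E=\{H=E\}$ above the minimum is a real analytic sphere of dimension $2n-3$.

\begin{theorem}\label{thm:main}
Let $n\geq 3$ and $c<0$. For every sufficiently large $E$ the flow on $M_E$ has the following properties.
\begin{enumerate}
\item (Chaos) Some Poincar\'e map has a hyperbolic invariant set $\Lambda$ on which it is conjugate to a full shift on at least two symbols. In particular, the flow has positive topological entropy.
\item (Flatness) A first integral of class $C^r$ on $M_E$ is constant on $\Lambda$, and its derivatives of orders $1,\dots,r$ vanish there. In particular, real analytic first integrals on $M_E$ are constant.
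\end{enumerate}
Moreover, every real analytic first integral $F:\R^{2n}\to\R$ of \eqref{eq:H} satisfies
\[dF\wedge dH\wedge dP=0.\]
\end{theorem}

Thus the compressed chain is analytically integrable only for $n\leq 2$, and no analytic Lax pair for \eqref{eq:Lax} yields a conserved quantity independent of $H$ and $P$.

For two degrees of freedom it is classical that a horseshoe excludes analytic integrals \cite{Mo2}. In higher dimensions this is false: the product of a planar horseshoe with the map $(u,v)\mapsto(u/2,2v)$ has the integral $uv$. Additional conditions are needed, such as those of Dovbysh \cite{Do} on the position of the separatrices. We use instead horseshoes whose short chords span all directions, in a way that persists under perturbation. We call them \emph{full} and define them in Section \ref{sec:horseshoes}.

We find them in the high energy limit of \eqref{eq:H}. This is the case $k=n$, $m_i=1$ of the system
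\begin{equation}\label{eq:limit}
\cH=\frac12\sum_{i=1}^k m_i\dot x_i^2+\max_i x_i-\min_i x_i ,
\end{equation}
in which particles pass freely through each other and the two outermost ones are pushed inwards by a unit force. An orbit segment is \emph{regular} if three particles never meet, and two particles meet only with different velocities.

\begin{theorem}\label{thm:limit}
For $n\geq 3$ unit masses, the system \eqref{eq:limit} has a Poincar\'e map on the reduced level $\cH=1$, defined along regular segments, which is a full horseshoe of dimension $2n-4$.
\end{theorem}

The proof is an induction that passes through unequal masses.
\begin{itemize}
\item For masses $(n-2,1,1)$, the return map of a tight pair of light particles converges to a cubic H\'enon map. This provides a planar horseshoe.
\item Splitting the heavy particle into a tight pair adds two strongly hyperbolic directions and as many new symbols as we wish. A counting argument shows that the larger horseshoe is again full.
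\end{itemize}
For unit masses, \eqref{eq:limit} is a billiard in a wedge under constant gravity. Such billiards were studied by Lehtihet and Miller \cite{LM} and by Wojtkowski \cite{W}; we do not use their results.

The set $\Lambda$ has measure zero, so Theorem \ref{thm:main} leaves room for smooth integrals that are independent almost everywhere. For three particles we exclude these as well.

\begin{theorem}\label{thm:three}
Let $n=3$ and $c<0$. For all large $E$ outside a countable set, $M_E$ contains a set of positive measure on which the differential of every $C^1$ first integral on $M_E$ vanishes. Hence the reduced system has no $C^1$ first integral that is independent of $H$ almost everywhere.
\end{theorem}

\section{Horseshoes and first integrals}\label{sec:horseshoes}

We first define full horseshoes. Then we compare the chain with \eqref{eq:limit} and deduce Theorem \ref{thm:main} from Theorem \ref{thm:limit}.

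\medskip

We write points of $\R^{2d}=\R^d\times\R^d$ as $z=(z^s,z^u)$, and we use the maximum norm and its dual. A box is a product of compact intervals. A map on a compact set is smooth if it extends smoothly to a neighborhood. Poincar\'e maps need not be first return maps.

We describe horseshoes in the cross form of Shilnikov \cite{Sh}. Let $\cA$ be a finite alphabet and $B\subset\R^{2d}$ a box. Let $G_a:B\to\inte B$, $a\in\cA$, be smooth maps with $\|DG_a\|<1$. A \emph{horseshoe} with these data is a smooth embedding $f:U\to B$ of a disjoint union $U=\bigsqcup_a U_a\subset B$ such that the graph of $f|_{U_a}$ is
\begin{equation}\label{eq:cross}
\{(z,\bar z)\,|\,(z^s,\bar z^u)\in B,\ (\bar z^s,z^u)=G_a(z^s,\bar z^u)\}.
\end{equation}
Each $U_a$ is diffeomorphic to $B$. So $f$ is bi-Lipschitz, and $C^1$-small maps on $U$ have small Lipschitz constants. We shall use two standard properties.

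\begin{itemize}
\item \emph{Coding.} For every \emph{code} $\ba\in\cA^\Z$, the contraction principle on $B^\Z$ gives a unique orbit with $z_k\in U_{a_k}$. The map $\ba\mapsto z_0$ conjugates the shift $\sigma$ to the restriction of $f$ to a compact set $\Lambda$. This set is hyperbolic: by \eqref{eq:cross}, $Df$ preserves and expands the cone $|\delta z^u|\geq|\delta z^s|$, and $Df^{-1}$ does the same to the opposite cone.

\item \emph{Persistence.} Fix a box $B'\subset\inte B$ whose interior contains every $G_a(B)$. If $e:U\to\R^{2d}$ is $C^1$-small, then $f+e$ restricts to a horseshoe with box $B'$ and with maps $C^1$-close to the $G_a$. Indeed, its graph is given by $(\bar z^s-e^s(z),z^u)=G_a(z^s,\bar z^u-e^u(z))$, and this equation is solved by contraction. If $e$ depends on parameters with small derivatives, so do the new maps.
\end{itemize}

We need a more flexible notion of perturbation. Given two codes, $\Delta$ will denote the difference between the values of a quantity at them. An \emph{$\eta$-copy} of $f$ is a sequence of continuous injective maps $z_k:\cA^\Z\to U$, $k\in\Z$, such that
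\begin{enumerate}[(i)]
\item $z_k(\ba)\in U_{a_k}$;
\item there is $p\geq1$ with $z_{k+p}=z_k\circ\sigma^p$ for all $k$;
\item $|\Delta(z_{k+1}-f(z_k))|\leq\eta\,|\Delta z_k|$ for all $k$ and all pairs of codes.
\end{enumerate}
For instance, the coding of a $C^1$-small perturbation of $f$ is an $\eta$-copy with $p=1$.

The horseshoe is \emph{full} if there are $\eta,\delta>0$ with the following property. For every $\eta$-copy, every nonempty open set $C\subset\cA^\Z$ and every nonzero linear form $\ell$, there are two distinct codes in $C$ with
\begin{equation}\label{eq:full}
|\ell(\Delta z_0)|\geq\delta\,|\ell|\,|\Delta z_0|.
\end{equation}
For $d=0$ we regard the identity map of a point as a full horseshoe on one letter.

\medskip

We turn to the high energy limit. After translating the gaps $q_{i+1}-q_i$ by $\log|c|$ and rescaling time, we may assume $c=-1$. Put $\eps=1/E$ and $x_i=\eps q_i$, and multiply time by $\sqrt\eps$. The flow on $M_E$ becomes the flow on the level $1$ of
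\[H_\eps=\frac12\sum_{i=1}^n\dot x_i^2+\eps\sum_{i=1}^{n-1}e^{-(x_{i+1}-x_i)/\eps}+x_n-x_1 .\]

In \eqref{eq:limit} the accelerations change only at \emph{exchanges}, when one particle replaces another as the rightmost or as the leftmost. Along a regular segment with $k\geq3$, the exchange times depend smoothly on the initial condition, by the implicit function theorem. Simultaneous exchanges on the two sides cause no difficulty, because they involve disjoint pairs. We only use sections on which all positions are distinct. Poincar\'e maps along regular segments are then local diffeomorphisms.

For unit masses we may relabel the particles at each instant in increasing order. We call the result the \emph{ordered flow}; in it, neighbors collide elastically.

\begin{proposition}\label{pro:limit}
Consider a regular segment of duration $T$ for $n\geq3$ unit masses, with distinct positions at both ends. As $\eps\to0$, the flow of $H_\eps$ converges in $C^\infty$ to the ordered flow, for initial conditions near that of the segment and times near $T$.
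\end{proposition}

Results of this kind for steep potentials are proved in \cite{RRT}. Here there is a short direct argument, based on the coordinates that diagonalize the two particle Toda flow.

\begin{proof}
Away from collisions the vector fields converge in $C^\infty$. It is therefore enough to treat a short time interval around a collision time.

The colliding particles form disjoint pairs of neighbors, and the other gaps are bounded below. Describe each pair by its center and its gap $r$. We discard for the moment the interactions across the other gaps, which are exponentially small in $1/\eps$ together with all their derivatives. Then the centers and the unpaired particles have the same constant accelerations as in the ordered flow, and each $r$ obeys
\[\ddot r=2e^{-r/\eps}-g .\]
Here $g=1$ if the pair contains an end of the chain, and $g=0$ otherwise. Substitute
\begin{equation}\label{eq:two-body}
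r=\eps\log\frac{4\eps\cosh^2(\theta/2\eps)}{\lambda^2},\qquad \dot r=\lambda\tanh\frac{\theta}{2\eps},\qquad\lambda>0 .
\end{equation}
Up to normalization, $\lambda$ is the eigenvalue gap and $e^{\theta/2\eps}$ is the coordinate of \cite{MT1,MT2} for $2\times2$ matrices. One computes $dr\wedge d\dot r=d\theta\wedge d\lambda$, and the energy of the gap becomes
\[h=\tfrac12\dot r^2+2\eps e^{-r/\eps}+gr=\tfrac12\lambda^2-2\eps g\log\lambda+g\,\eps\log\big(4\eps\cosh^2(\theta/2\eps)\big).\]

Let $\lambda_*>0$ be the relative speed at the collision. On a fixed small rectangle around $(\theta,h)=(0,\lambda_*^2/2)$ we can solve for $\lambda=\lambda_\eps(\theta,h)$. This function converges to $\sqrt{2(h-g|\theta|)}$, uniformly with all its $h$-derivatives, and in $C^\infty$ away from $\theta=0$. Set
\[\tau=\int_0^\theta\partial_h\lambda_\eps(\vartheta,h)\,d\vartheta .\]
Then $d\tau\wedge dh=dr\wedge d\dot r$, so the equation for the gap reads $\dot\tau=1$, $\dot h=0$.

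Every derivative of $(\tau,h)\mapsto(r,\dot r)$ is bounded by a power of $1/\eps$. The same holds for the inverse, because the map preserves area. So the discarded terms remain exponentially small in the new coordinates, and there the whole vector field converges in $C^\infty$ on a fixed domain. At the two ends of the time interval we have $\theta\neq0$. Near them $(r,\dot r)\to(|\theta|,\lambda\operatorname{sgn}\theta)$, and $(\tau,h)$ converge in $C^\infty$ to the time since the elastic collision and the energy of the gap in the ordered flow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be the full horseshoe of Theorem \ref{thm:limit}. Its section is $S\cap\{\cH=1\}$ for a hypersurface $S$ of the reduced phase space. We extend the coordinates $z$ so that $(z,\cH)$ are coordinates on $S$, and we label the particles by their order on $S$. For small $\eps$, the functions $z$ are also coordinates on $S\cap\{H_\eps=1\}$.

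By Proposition \ref{pro:limit} and compactness, $H_\eps$ has Poincar\'e maps $f_\eps$ that converge to $f$ in $C^1(U)$. By persistence, $f_\eps$ restricts to a horseshoe. Let $\Lambda$ be its invariant set. The flow on the union of the orbits through $\Lambda$ is a finite-to-one factor of a suspension of the shift, so it has positive entropy. This proves (1).

For small $\eps$ the coding of $\Lambda$ is an $\eta$-copy of $f$. Let $F$ be a $C^1$ function on the section that is constant on $\Lambda$, and let $\ell=dF(z)$ with $z\in\Lambda$. For pairs of codes approaching the code of $z$ we have $\ell(\Delta z_0)=o(|\Delta z_0|)$. By \eqref{eq:full}, $\ell=0$. Thus the partial derivatives of $F$ vanish on $\Lambda$, and the argument applies to them in turn if they are $C^1$. A continuous first integral is constant on $\Lambda$, because the shift has a dense orbit. Since first integrals are constant along the flow and $M_E$ is connected, (2) follows.

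Finally, let $F$ be an analytic first integral on $\R^{2n}$, and let $Q=\frac1n\sum q_i$. The vector field is $\frac Pn\partial_Q+\xi$, where $\xi$ is the reduced one. The Taylor coefficients $F_j$ of $F$ in $P$ at $P=0$ satisfy
\[\xi F_0=0,\qquad \xi F_{j+1}=-\tfrac1n\,\partial_QF_j .\]
Fix a large $E$ and suppose that $\xi F_j=0$ on $\R\times M_E$. By (2), $F_j$ depends only on $Q$ there. For each $Q$ the function $\xi F_{j+1}$ is then constant on $M_E$, and it vanishes at a maximum of $F_{j+1}$. Hence $\partial_QF_j=0$ and $\xi F_{j+1}=0$. By induction all the $F_j$ are constant on $\R\times M_E$. So $F$ depends only on $P$ and $E$ when $E$ is large. The analytic form $dF\wedge dH\wedge dP$ vanishes on an open set, and therefore everywhere.
\end{proof}

\begin{remark}
Where $P\neq0$, the function $nQ/P$ increases at unit speed. Flowing back for that time turns any function on the reduced phase space into a first integral on $\{P\neq0\}$. This holds for every translation invariant chain with complete flow, and it is the reason why statements about smooth integrals must be made after reduction.
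\end{remark}

\section{The particle splitting construction}\label{sec:splitting}

We begin with the abstract form of the induction step, and with a lemma on the planar map that starts the induction.

\begin{proposition}\label{pro:extension}
Let $f:U\to\R^{2d}$ be a full horseshoe, $d\geq0$. There are $K\geq2$ and $\eta_0>0$ with the following property. Let $I$ be a compact interval. For $\nu$ in a set of $K$ letters, let
\[(e_\nu,\phi_\nu,\psi_\nu):U\times I\times I\longrightarrow\R^{2d}\times\inte I\times\inte I\]
be smooth maps of $C^1$ norm at most $\eta_0$. Suppose that the relations
\begin{equation}\label{eq:extension}
\bar z=f(z)+e_\nu(z,u,\bar v),\qquad \bar u=\phi_\nu(z,u,\bar v),\qquad v=\psi_\nu(z,u,\bar v)
\end{equation}
have disjoint domains and together define a smooth embedding $\tilde f:(z,u,v)\mapsto(\bar z,\bar u,\bar v)$. Then $\tilde f$ restricts to a full horseshoe with box $B'\times I\times I$ and letters $(a,\nu)$. For $d=0$ one can take $K=2$.
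\end{proposition}

The difficulty is that the new directions are much more hyperbolic than the old ones. A set with no chords along the strong directions may lie in a submanifold tangent to the weak ones (compare \cite{BC}). We rule this out by a count in the spirit of Ruelle's inequality: the weak directions cannot carry the entropy of $K$ symbols.

\begin{proof}
Persistence, with $(u,\bar v)$ as parameters, shows that $\tilde f$ restricts to a horseshoe with stable coordinates $(z^s,u)$ and unstable coordinates $(z^u,v)$.

Let $L\geq1$ be a Lipschitz constant for $f$ and $f^{-1}$. Let $\eta_f$ and $\delta\leq1/2$ be constants for which $f$ is full. Fix $K>(2L)^{4d}$. Choose $\eta>0$ so small that $\gamma=3L\eta$ and $\beta=2L\gamma$ satisfy
\[\beta\leq\min\{\eta_f,\ \delta/8,\ 1/(2L)\}.\]
Choose $\eta_0$ so that the maps $(e_\nu,\phi_\nu,\psi_\nu)$ have Lipschitz constant at most $\eta$. We prove \eqref{eq:full}, with constant $\delta/8$, for every $\eta$-copy $Z_k=(z_k,u_k,v_k)$ of $\tilde f$. We may assume that $C$ is a cylinder, defined by fixing the letters at the positions $|k|\leq l$.

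\vskip .2cm
\noindent\underline{Step 1: Cone estimates.} For a pair of codes put
\[m_k=\max\{|\Delta z_k|,|\Delta z_{k+1}|,|\Delta u_k|,|\Delta v_{k+1}|\}.\]
Suppose that the two codes have the same letter $\nu_k$. By \eqref{eq:extension} and (iii), we have $|\Delta v_k|\leq\eta(m_k+\eta|\Delta Z_k|)$, which forces $|\Delta Z_k|\leq m_k$. Using \eqref{eq:extension} and (iii) again, we obtain
\begin{equation}\label{eq:basic}
\begin{gathered}
|\Delta u_{k+1}|,\ |\Delta v_k|,\ |\Delta(z_{k+1}-f(z_k))|\leq3\eta\, m_k\leq\gamma m_k,\\
|\Delta z_{k+1}|\leq L|\Delta z_k|+\gamma m_k,\qquad |\Delta z_k|\leq L|\Delta z_{k+1}|+\gamma m_k .
\end{gathered}
\end{equation}
The bounds on $\Delta u$, $\Delta v$ and $\Delta z$ are symmetric under reversing time and exchanging $u$ with $v$.

We claim that if the letters $\nu_j$ agree for all $j\geq k$, then
\begin{equation}\label{eq:future}
m_k\leq2L\max\{|\Delta z_k|,|\Delta u_k|\},\quad\text{and so}\quad |\Delta v_k|\leq\beta\max\{|\Delta z_k|,|\Delta u_k|\}.
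\end{equation}
Suppose that the first inequality fails. Then $|\Delta z_{k+1}|<m_k$, so $m_k=|\Delta v_{k+1}|\leq\gamma m_{k+1}$. It follows that
\[2L\max\{|\Delta z_{k+1}|,|\Delta u_{k+1}|\}\leq2Lm_k\leq\beta m_{k+1}<m_{k+1}.\]
So the inequality fails at $k+1$ as well, and $m_j$ grows geometrically. This is impossible, since the copy is bounded.

By symmetry, if the letters $\nu_j$ agree for all $j<k$, then
\begin{equation}\label{eq:past}
|\Delta u_k|\leq\beta\max\{|\Delta z_k|,|\Delta v_k|\}.
\end{equation}

\vskip .2cm
\noindent\underline{Step 2: Chords in the old directions.} Fix a periodic sequence $(\nu_k)$ compatible with $C$, and let only the letters $a_k$ vary. By \eqref{eq:basic}, \eqref{eq:future} and \eqref{eq:past},
\[|\Delta u_k|,\ |\Delta v_k|,\ |\Delta(z_{k+1}-f(z_k))|\leq\beta|\Delta z_k|\qquad\text{for all }k.\]
Hence the maps $\ba\mapsto z_k$ are injective, and they form a $\beta$-copy of $f$. For every nonzero linear form $\ell_z$ on $\R^{2d}$ there are thus two distinct codes in $C$ with
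\begin{equation}\label{eq:old}
|\ell_z(\Delta z_0)|\geq\delta|\ell_z||\Delta z_0|,\qquad|\Delta u_0|,\ |\Delta v_0|\leq\beta|\Delta z_0| .
\end{equation}

\vskip .2cm
\noindent\underline{Step 3: Chords in the new directions.} We claim that two distinct codes in $C$, which agree at all positions $k\geq0$, satisfy $|\Delta u_0|\geq|\Delta z_0|$. Suppose that no such pair exists.

Let $M\geq4l+2$ be a multiple of the period of the copy, and take an $M$-periodic code in $C$. For $J\geq1$, change its letters $\nu_k$ in all possible ways at the positions $-JM<k<0$ whose distance to $M\Z$ exceeds $l$. This gives at least $K^{JM/2}$ codes.

Take two of them, and let $k_1\leq0$ be the first multiple of $M$ after the last position where they differ. Their images by $\sigma^{k_1}$ lie in $C$, agree at nonnegative positions, and differ somewhere in $[-M,-1]$. Such pairs of codes form a compact set and $Z_0$ is injective. Therefore $|\Delta Z_{k_1}|\geq c_M$, with $c_M>0$ independent of $J$. Our supposition gives $|\Delta u_{k_1}|\leq|\Delta z_{k_1}|$, and then \eqref{eq:future} gives $|\Delta z_{k_1}|\geq c_M$.

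If $k\geq k_1$ and $|\Delta u_k|\leq|\Delta z_k|$, then \eqref{eq:basic} and \eqref{eq:future} yield
\[|\Delta z_{k+1}|\geq\frac{|\Delta z_k|}{2L},\qquad|\Delta u_{k+1}|\leq\beta|\Delta z_k|\leq|\Delta z_{k+1}| .\]
By induction, $|\Delta z_0|\geq c_M(2L)^{-JM}$. We have found $K^{JM/2}$ points of the bounded set $U\subset\R^{2d}$ with this separation. Comparing volumes and letting $J\to\infty$, we get $K\leq(2L)^{4d}$, a contradiction.

With \eqref{eq:future}, the claim provides two distinct codes in $C$ such that
\begin{equation}\label{eq:new}
|\Delta z_0|\leq|\Delta u_0|,\qquad|\Delta v_0|\leq\beta|\Delta u_0| .
\end{equation}
By symmetry, another pair satisfies \eqref{eq:new} with $u$ and $v$ exchanged.

\vskip .2cm
\noindent\underline{Step 4: Conclusion.} Let $\ell=(\ell_z,\ell_u,\ell_v)$ with $|\ell_z|+|\ell_u|+|\ell_v|=1$. If $|\ell_z|\geq1/4$, the pair \eqref{eq:old} gives $|\ell(\Delta Z_0)|\geq(\delta/4-\beta)|\Delta Z_0|$. Otherwise we may assume that $|\ell_u|\geq3/8$, and the pair \eqref{eq:new} gives $|\ell(\Delta Z_0)|\geq(1/8-\beta)|\Delta Z_0|$. Both constants are at least $\delta/8$.
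\end{proof}

For $0<\kappa<2$ consider the recurrence
\begin{equation}\label{eq:cubic}
s_{k-1}+s_{k+1}=h(s_k),\qquad h(s)=2s-\kappa(s-s^3).
\end{equation}
The function $h$ is odd and increasing. With $p_k=(s_{k+1}-s_{k-1})/2$, the recurrence defines a polynomial automorphism $\Phi:(s_k,p_k)\mapsto(s_{k+1},p_{k+1})$ of the plane.

\begin{lemma}\label{lem:cubic}
The map $\Phi$ has a hyperbolic periodic point with a transverse homoclinic point, such that both orbits stay in a compact subset of the strip $|s|<1$.
\end{lemma}

\begin{proof}
We use two published theorems.
\begin{itemize}
\item (Ushiki \cite{U}) A diffeomorphism of $\R^2$ that extends to a biholomorphism of $\C^2$ has no saddle connection: an unstable branch of a saddle never coincides with a stable branch of a saddle.
\item (Katok \cite{Ka}, \cite[Theorem S.5.9]{KH}) If a smooth surface diffeomorphism has positive entropy on a compact invariant set, then every neighborhood of that set contains a hyperbolic horseshoe.
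\end{itemize}
By the second, it suffices to find a compact invariant subset of the strip with positive entropy.

The fixed points $(\pm1,0)$ are saddles with positive eigenvalues. The unstable branch $\Gamma$ of $(-1,0)$ that enters the strip has an analytic parametrization $(s(t),p(t))$, $t\in\R$, on which $\Phi$ acts by $t\mapsto t+1$. Since $h(s)\geq2s$ on $[-1,0]$, the increments of a sequence $s(t+k)$ are positive and nondecreasing until the sequence becomes positive. Thus $t_0=\inf\{t\,|\,s(t)>0\}$ is finite, and $s$ changes sign at $t_0$. As $h(0)=0$, the sequence $s(t_0+k)$ is odd in $k$. It therefore increases from $-1$ to $1$.

The reflection $R(s,p)=(-s,p)$ conjugates $\Phi$ to its inverse. So $R\Gamma$ is a stable branch of $(1,0)$, and it meets $\Gamma$ at $\Gamma(t_0)$. The two curves share no arc. Indeed, by analyticity a maximal common arc would be unbounded in the parameter of one of them, and would contain a fundamental domain. One branch would then contain the other, and by symmetry they would coincide, against Ushiki's theorem.

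The two half-arcs of $\Gamma$ at $t_0$ lie on opposite sides of the axis of $R$. Hence they alternate with their mirror images around $\Gamma(t_0)$; that is, $\Gamma$ crosses $R\Gamma$. Consequently some orbit in $\Gamma$ follows $s(t_0+k)$ until it is close to $(1,0)$, and then leaves along the unstable branch on which $s$ decreases. An increasing solution that reaches $[1,\infty)$ keeps increasing. So, after reindexing, this orbit increases for $k\leq0$, with $0<s_0<1$ and $s_1\leq s_0$.

We finish by the method of sub- and supersolutions, as in \cite{An}. Put $b_k=s_k$ for $k\leq0$ and $b_k=s_{1-k}$ for $k\geq1$. Then $b$ is a subsolution, meaning that $b_{k-1}+b_{k+1}\geq h(b_k)$, and $b_k\to-1$ as $|k|\to\infty$. Choose $l$ such that $b_k\leq-b_0$ for $|k|\geq l/2$. For any sequence of signs $(\varsigma_j)$ with $\varsigma_{2j+1}=-\varsigma_{2j}$, set
\[\underline s_k=\sup_{\varsigma_j=+}b_{k-jl},\qquad \overline s_k=-\sup_{\varsigma_j=-}b_{k-jl}.\]
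These are a subsolution and a supersolution, and $\underline s\leq\overline s$. The monotone iteration $s_k\mapsto h^{-1}(s_{k-1}+s_{k+1})$, started at $\underline s$, converges to a solution between them. This solution satisfies
\[|s_k|\leq1\ \text{ for all }k,\qquad \varsigma_js_{jl}\geq b_0\ \text{ for all }j .\]

The solutions that satisfy these inequalities for some such $(\varsigma_j)$ form a compact set, on which $\Phi^{2l}$ factors onto the shift on two symbols. The union $\cK$ of its iterates is compact and invariant, and has positive entropy. No solution in $\cK$ takes a value $\pm1$, since \eqref{eq:cubic} would then force it to be constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
For $k=3,\dots,n$ we consider \eqref{eq:limit} with the $k$ masses $(n-k+1,1,\dots,1)$. A particle is \emph{outer} if it is the rightmost or the leftmost, and \emph{inner} otherwise. We construct inductively a Poincar\'e map on the reduced level $\cH=1$ which is a full horseshoe $f:U\to B\subset\R^{2k-4}$, and such that
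\begin{enumerate}[(a)]
\item at the points of $B$ all positions are distinct and particle $1$ is inner;
\item each orbit segment from $z\in U$ to $f(z)$ is regular, and particle $1$ is outer at some time along it.
\end{enumerate}

\vskip .2cm
\noindent\underline{Step 1: Three particles.} Put $r=|x_2-x_3|$, $D=\frac12(x_2+x_3)-x_1$ and $\kappa=2(n-2)/n\in(0,2)$. Then
\[\cH=\tfrac14\dot r^2+\tfrac\kappa2\dot D^2+\tfrac r2+\max\{|D|,\tfrac r2\}.\]
The gap $r$ is reflected at $0$, and otherwise
\[\ddot r=-1,\ \ \kappa\ddot D=-\operatorname{sgn}D\quad\text{if }|D|>r/2,\qquad\quad\ddot r=-2,\ \ \ddot D=0\quad\text{if }|D|<r/2 .\]
Write $\dot r=\omega s$ and $r=\frac12\omega^2(1-s^2)$, with $\omega>0$ small and $|s|\leq1$. We use the section $D=0$, $|s|<1$, on which (a) holds. There $|\dot D|=V+O(\omega^2)$, with $V=\sqrt{2/\kappa}$. Fix a large integer $\nu$ and replace $\omega$ by the coordinate
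\[p=2\nu-2\kappa V/\omega .\]

We follow an orbit that returns to the section after $\nu$ reflections of $r$. Below, $O(\omega^j)$ stands for $\omega^j$ times a function of $\omega$ and of the initial and final values of $s$ that is smooth up to $\omega=0$.
\begin{itemize}
\item While $|D|<r/2$ we have $\dot\omega=-s$ and $\dot s=(s^2-2)/\omega$. The passage between $D=0$ and $|D|=r/2$ takes time $\omega^2(1-s^2)/(4V)+O(\omega^3)$. So it changes $s$ by $O(\omega)$ and $p$ by $-\frac\kappa2(s-s^3)+O(\omega)$.
\item While $|D|>r/2$ the value of $\omega$ is constant and $\dot s=-1/\omega$. At each reflection $s$ jumps from $-1$ to $1$. This stage takes time $2\kappa V+O(\omega^2)$, so it changes $s$ by $p+O(\omega)$.
\end{itemize}
Since $\omega=2\kappa V/(2\nu-p)$, the return map converges as $\nu\to\infty$ to
\[\bar s=s+p-\tfrac\kappa2(s-s^3),\qquad\bar p=p-\tfrac\kappa2(s-s^3)-\tfrac\kappa2(\bar s-\bar s^3).\]
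The convergence is in $C^1$ on compact subsets of $\{|s|<1,\,|\bar s|<1\}$, and the corresponding segments satisfy (b). The limit is the map $\Phi$.

By Lemma \ref{lem:cubic}, for a fixed large $\nu$ the return map has a hyperbolic periodic point with a transverse homoclinic point. Let $g$ be an even iterate that fixes this point. Evenness restores the signs of $\dot D$ and $x_2-x_3$.

Choose coordinates $(u,v)$ whose axes are the local stable and unstable manifolds, and a small interval $I$ around $0$. For large $j$, the map $g^j$ has two disjoint branches in $I\times I$. One stays near the fixed point, and the other makes the homoclinic excursion halfway through. They have the form $(\bar u,v)=(\phi,\psi)(u,\bar v)$, with $C^1$ norms that tend to $0$ as $j\to\infty$. This is the cross form of the Birkhoff--Smale theorem \cite{Sh}. Proposition \ref{pro:extension} with $d=0$ now gives a full horseshoe.

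\vskip .2cm
\noindent\underline{Step 2: From $k$ to $k+1$ particles.} Let $f$ be the horseshoe for $k<n$ particles, and let $K$ be given by Proposition \ref{pro:extension}. Replace particle $1$, of mass $m=n-k+1$, by two particles $1'$ and $1''$ of masses $m-1$ and $1$. We keep the name $x_1$ for their center of mass, and put
\[y=x_{1'}-x_{1''},\qquad w=\dot y .\]

\emph{The section.} As before, the section of $f$ is the level $\cH=1$ of a hypersurface $S$ with coordinates $(z,\cH)$. While both new particles are inner, the new energy is the old one plus $\frac{m-1}{2m}w^2$. So $(z,y,w)$, with $y$ and $w$ small, are coordinates on a section of the new level $1$.

For $z\in U$, let $\tau_+(z)$ be the time until particle $1$ becomes outer. For $z\in f(U)$, let $\tau_-(z)$ be the time since it was last outer. Extend both to positive smooth functions near $B$. With $\tau=\tau_-+\tau_+$, we use the coordinates
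\[u=y-\tau_-w,\quad v=y+\tau_+w,\qquad\text{so that}\qquad w=\frac{v-u}{\tau},\quad y=\frac{\tau_+u+\tau_-v}{\tau}.\]

\emph{The motion of the center.} Fix a component $U_a$. Along its segments, particle $1$ is outer during $l\geq1$ time intervals. Let $w_0$ and $Y=(Y_1,\dots,Y_{2l})$ be small parameters. They stand for the initial value of $w$ and for the values of $y$ at the ends of these intervals.

We define an auxiliary motion of the $k$ old particles. It starts at the point of $S$ with coordinates $(z,1-\frac{m-1}{2m}w_0^2)$, and it has the same exchanges as the unperturbed segment, with one change. The $j$-th exchange involving particle $1$ takes place when the other particle is at $x_1+Y_j/m$ (on the right) or at $x_1-(m-1)Y_j/m$ (on the left). For $y=Y_j>0$, this is the position of the outer member of the pair.

Let $t_1<\dots<t_{2l}$ be the times of these exchanges, $t_{2l+1}$ the time of return to $S$, and $\bar z$ the final value of $z$. By regularity they are smooth functions of $(z,w_0^2,Y)$. For $w_0=0$ and $Y=0$ we have
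\begin{equation}\label{eq:unperturbed}
\bar z=f(z),\qquad t_1=\tau_+(z),\qquad t_{2l+1}-t_{2l}=\tau_-(\bar z).
\end{equation}

\emph{The relative motion.} While the pair is inner, $w$ is constant. Its successive values must be
\begin{equation}\label{eq:w}
w_0=\frac{v-u}{\tau(z)},\qquad w_i=\frac{Y_{2i+1}-Y_{2i}}{t_{2i+1}-t_{2i}}\quad(0<i<l),\qquad w_l=\frac{\bar v-\bar u}{\tau(\bar z)} .
\end{equation}
During $[t_{2i-1},t_{2i}]$ the force acts on the outer member of the pair. Put $\mu_i=m-1$ if this happens on the right, and $\mu_i=1$ if it happens on the left. Then
\[\ddot y=-1/\mu_i\ \text{ for }y>0,\qquad\ddot y=1/(m-\mu_i)\ \text{ for }y<0 .\]
We ask that $y$ be positive at both ends of the interval, and that it make exactly $\nu$ excursions into $y<0$. If $\omega_i$ is the speed at $y=0$, this takes time $\mu_i(w_{i-1}-w_i)+2\nu m\omega_i$. So we set
\begin{equation}\label{eq:omega}
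\omega_i=\frac{t_{2i}-t_{2i-1}+\mu_i(w_i-w_{i-1})}{2\nu m}.
\end{equation}
The pieces of the relative motion fit together when the $Y_j$ are positive and
\begin{equation}\label{eq:matching}
\begin{gathered}
Y_{2i-1}=\tfrac{\mu_i}2(\omega_i^2-w_{i-1}^2),\qquad Y_{2i}=\tfrac{\mu_i}2(\omega_i^2-w_i^2)\qquad(1\leq i\leq l),\\
v=\tfrac{\mu_1}2(\omega_1^2-w_0^2)-\big(t_1-\tau_+(z)\big)w_0,\\
\bar u=\tfrac{\mu_l}2(\omega_l^2-w_l^2)+\big(t_{2l+1}-t_{2l}-\tau_-(\bar z)\big)w_l .
\end{gathered}
\end{equation}

\emph{Solving the equations.} Let $\nu_0$ be large, and take
\[\nu\in\{\nu_0+1,\dots,\nu_0+K\},\qquad\rho=\nu_0^{-3/2},\qquad I=[\rho^2,\rho].\]
Given $(z,u,\bar v)\in U_a\times I\times I$, substitute \eqref{eq:w} and \eqref{eq:omega} in \eqref{eq:matching}. We obtain a fixed point problem for $(Y,v,\bar u)$ in the cube of radius $\rho$ around the origin.

On this cube $w_i=O(\rho)$, and $\omega_i$ is comparable to $1/\nu_0$. The time differences that multiply $w_0$ and $w_l$ are $O(\rho)$, by \eqref{eq:unperturbed}. Hence each right hand side in \eqref{eq:matching} equals $\frac{\mu_i}2\omega_i^2+O(\nu_0^{-3})$ for some $i$. It is comparable to $\nu_0^{-2}$, so it lies in $\inte I$. Its first derivatives in all the unknowns and data are $O(\rho)$.

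By the contraction principle there is a unique solution. It is a smooth function of $(z,u,\bar v)$, with values in $\inte I$ and $C^1$ norm $O(\rho)$. The functions $w_0^2$ and $\bar z-f(z)$ then have $C^1$ norm $O(\rho)$ too. We have obtained relations of the form \eqref{eq:extension}, as small as we wish.

\emph{The solutions are regular orbits.} We must check that the force has been applied to the correct particles. Outside fixed small neighborhoods of the times $t_j$, this follows from closeness to the unperturbed segment. Near $t_j$, the signed distance from the outer member of the pair to the other particle of the exchange is strictly monotone, because $|\dot y|=O(1/\nu_0)$. It vanishes at $t_j$ by construction. So the solution is a true orbit of the $k+1$ particles.

While the pair is inner, $y$ is affine with positive end values. Thus $1'$ and $1''$ meet only inside the intervals $(t_{2i-1},t_{2i})$, strictly beyond all other particles, and with relative speed $\omega_i>0$. Every other meeting is close to a meeting in the unperturbed segment, so it involves just two particles, with different velocities. Hence the orbit is regular, and particle $1'$ is outer at some time.

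The relations are therefore graphs of Poincar\'e maps, which are local diffeomorphisms. Either end point determines the orbit segment, because its duration is close to the unperturbed return time. The segment in turn determines $\nu$. So the domains are disjoint, and the resulting map is an embedding.

Proposition \ref{pro:extension} gives a full horseshoe with box $B'\times I\times I$. On this box $y$ is positive and small, so (a) holds for the new heavy particle $1'$. We have already checked (b). This completes the induction.
\end{proof}

\subsection{Smooth integrals for three particles}

Here we use an elliptic orbit instead of a horseshoe. A smooth integral that is regular on a KAM circle produces circles of periodic points. We continue these circles analytically in the energy, up to the limit system, where a reduction modulo $2$ shows that they cannot exist. The continuation argument follows Arnaud, Massetti and Sorrentino \cite{AMS}.

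\begin{proof}[Proof of Theorem \ref{thm:three}]
\noindent\underline{Step 1: An algebraic return map.} In the ordered flow the two gaps satisfy $\ddot r_1=\ddot r_2=-1$, and
\[6\cH=3(\dot r_1^2+2r_1)+3(\dot r_2^2+2r_2)-(\dot r_1-\dot r_2)^2 .\]
A collision in one gap, with relative speed $w$, reverses the velocity of that gap and lowers the velocity of the other by $w$.

Consider orbits whose collisions alternate between the two gaps, and let $w_k$ be the relative speed at the $k$-th collision. Between collisions $k$ and $k+1$, let $a_k$ be the velocity of the gap that has just opened minus the velocity of the other gap. It is constant, and the collision rule gives $a_{k-1}+a_k=3w_k$. The energy relation reads $3w_k^2+3w_{k+1}^2-a_k^2=6$, that is,
\begin{equation}\label{eq:wedge}
(a_{k-1}+a_k)^2+(a_k+a_{k+1})^2-3a_k^2=18 .
\end{equation}

The constant solution $a=\sqrt{18/5}$ is a regular periodic orbit. Its flights last $a/3$, and at each collision the other gap equals $a^2/6$. Near it, \eqref{eq:wedge} defines an analytic map $T:(a_{k-1},a_k)\mapsto(a_k,a_{k+1})$, and $f_0=T^2$ is the Poincar\'e map on the section $r_1=r_2$. By Proposition \ref{pro:limit}, the area preserving Poincar\'e maps $f_\eps$ of $H_\eps$ converge to $f_0$ in $C^\infty$. For $\eps>0$ they are jointly analytic in the point and in $\eps$.

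\vskip .2cm
\noindent\underline{Step 2: Finiteness of periodic points.} If $3\nmid q$, then \eqref{eq:wedge} has finitely many $q$-periodic complex solutions. Otherwise the homogeneous system, with $18$ replaced by $0$, would have a nonzero $q$-periodic solution in algebraic numbers. Rescale it and reduce it modulo a prime above $2$. We obtain a nonzero $q$-periodic solution, in characteristic $2$, of
\[(a_{k-1}+a_k+a_{k+1})^2=0 .\]
This solution also has period $3$. It is therefore constant, and hence zero, a contradiction.

\vskip .2cm
\noindent\underline{Step 3: Twist.} With $a_k=a(1+\xi_k)$, equation \eqref{eq:wedge} becomes
\[4(\xi_{k-1}+\xi_{k+1})+2\xi_k+\xi_{k-1}^2+\xi_{k+1}^2+2\xi_k(\xi_{k-1}+\xi_{k+1})-\xi_k^2=0 .\]
The multipliers of $T$ are $e^{\pm i\alpha_0}$, with $2\cos\alpha_0=-1/2$. This number is not an algebraic integer, so they are not roots of unity. Substitute the formal series
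\[\xi_k=2A\cos k\alpha+A^2(b_0+2b_2\cos2k\alpha)+\cdots,\qquad\alpha=\alpha_0+O(A^2).\]
The second order gives $b_0=0$ and $b_2=-3/4$. The third order gives
\[8\cos\alpha+2=-\tfrac{45}8A^2+\cdots .\]
So the first Birkhoff invariant is nonzero.

By the KAM theorem \cite{Mo2,Po}, there are $\eps_0>0$ and a small annulus around the fixed point, with analytic polar coordinates $(\vartheta,\varrho)$, $\vartheta\in\R/\Z$, such that the following holds for $0\leq\eps\leq\eps_0$.
\begin{itemize}
\item The map $f_\eps$ is a twist map on the annulus.
\item It has two invariant circles, with fixed Diophantine rotation numbers $\varpi_1<\varpi_2$, in a fixed compact part of the annulus.
\item The smooth invariant circles between them on which $f_\eps$ is minimal, which we call KAM circles, fill a set of positive measure.
\end{itemize}
We recall two standard facts about the invariant circles that go around the annulus. They are uniformly Lipschitz graphs over $\vartheta$, by Birkhoff's theorem \cite[Chapter 13]{KH}. Along them $\partial_\varrho(\vartheta\circ f_\eps^q)\neq0$ for all $q\geq1$, because the iterates of a vertical vector are trapped in the open sector between the vertical and the graph.

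\vskip .2cm
\noindent\underline{Step 4: Continuation.} Fix $p/q\in(\varpi_1,\varpi_2)$ with $3\nmid q$. Let $\mathcal E$ be the set of $\eps\in(0,\eps_0)$ for which $f_\eps$ has an invariant graph, of rotation number $p/q$, that is pointwise fixed by $f_\eps^q$. We claim that $\mathcal E$ has no accumulation point in $(0,\eps_0)$.

Let $\eps_*$ be one. A subsequence of the graphs converges to a graph of the same kind for $\eps_*$. Near this graph, the implicit function theorem solves the lifted equation $\vartheta\circ f_\eps^q=\vartheta+p$ by a unique analytic function $\varrho=\psi(\vartheta,\eps)$. The radial displacement of $f_\eps^q$ on the graph of $\psi$ is analytic. It vanishes for a sequence of parameters tending to $\eps_*$, so it vanishes identically. Thus $\eps_*$ is interior to $\mathcal E$.

The set of accumulation points is therefore open and closed in $(0,\eps_0)$, so it is the whole interval. Letting $\eps\to0$, we obtain a circle of fixed points of $T^{2q}$. This contradicts Step 2 and proves the claim.

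\vskip .2cm
\noindent\underline{Step 5: Conclusion.} The union of the sets $\mathcal E$, over all such $p/q$, is countable. Take $\eps$ outside it. Let $F$ be a $C^1$ first integral, restricted to the section, and let $\Gamma$ be a KAM circle with rotation number in $(\varpi_1,\varpi_2)$. By minimality, $F$ is constant on $\Gamma$, and $dF$ vanishes either everywhere or nowhere on $\Gamma$.

Suppose that it vanishes nowhere. Then the levels of $F$ foliate a neighborhood of $\Gamma$ by invariant graphs. On each of them $f_\eps$ preserves the Hamiltonian vector field of $F$, which is continuous and nonzero, so $f_\eps$ is conjugate to a rotation. The rotation number varies continuously. It is not constant, because distinct invariant graphs of a twist map cannot share an irrational rotation number. So it takes a value $p/q$ with $3\nmid q$, against the choice of $\eps$.

Hence $dF$ vanishes on all these KAM circles, and their orbits fill a subset of $M_E$ of positive measure. The last assertion of the theorem follows from Fubini's theorem.
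\end{proof}

\subsection{Low energies and smooth integrals for longer chains}

The argument gives no explicit value for the energy threshold in Theorem \ref{thm:main}, and it says nothing about individual levels near the equilibrium. We do not know whether every level above the minimum has positive entropy.

We have not proved Theorem \ref{thm:three} for $n\geq4$. Its proof would require a totally elliptic regular orbit of \eqref{eq:limit} with nondegenerate twist, together with an analog of Step 2. Nor do we exclude, for any $n\geq3$, smooth integrals that are independent only on an open dense set. By Theorem \ref{thm:main}, their restrictions to each high energy level would be flat along the horseshoe.

\end{document}
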